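\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\td}{\,\mathrm d}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\good}{\mathcal G^h}
\newcommand{\lina}{\mathbb A^h}
\newcommand{\pro}{\mathfrak p}
\newcommand{\mom}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakly}{\rightharpoonup}
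\newcommand{\step}[1]{\medskip\noindent{\bfseries #1}\par\nopagebreak\smallskip}

\title{Convergence of equilibria for bending-torsion models of inhomogeneous rods under physical growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study equilibria of thin, non-linearly elastic rods in the bending regime. The material may have arbitrary measurable inhomogeneities, and its energy density may blow up under compression. If the density is $p$-coercive for some $p>2$, we show that stationary points of bounded bending energy, and in particular local minimizers, subconverge to stationary points of the $\Gamma$-limit. Stationarity refers here to outer variations performed slab by slab. For Ball's weaker notion of stationarity the same holds if $p>3$ and the limit curve is injective. Examples with homogeneous, isotropic, polyconvex materials show that both exponents are sharp and that injectivity cannot be dropped.
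\end{abstract}

\section{Introduction}

A thin rod can be bent and twisted through large angles while its strains remain small. Kirchhoff's one-dimensional theory for this situation was derived as a $\Gamma$-limit of three-dimensional elasticity in~\cite{MM03}, on the basis of the rigidity estimate of~\cite{FJM02}. Periodic composites were treated in~\cite{N12} and arbitrary inhomogeneities in~\cite{MV16}. These results describe global minimizers, but a loaded rod may have many other equilibria. Their convergence was established for planar strips in~\cite{MMS07}, for homogeneous rods in~\cite{MM08}, and for inhomogeneous rods by Pawelczyk~\cite{P20}; see~\cite{BPV17} for the von K\'arm\'an regime.

The last four papers assume that the stress grows at most linearly, $|DW(F)|\le C(1+|F|)$. This excludes every energy density with the \textit{physical growth}
\begin{equation}\label{eq:physical}
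 W(F)\to\infty\quad\text{as }\det F\searrow0,\qquad W(F)=\infty\quad\text{if }\det F\le0 .
\end{equation}
Under~\eqref{eq:physical} even minimizers are not known to solve the usual Euler--Lagrange equation. Ball~\cite{B84,B02} showed that they are stationary under outer variations $y+t\,\phi\circ y$, provided $|DW(F)F^T|\le k(1+W(F))$. Convergence of stationary points in his sense was proved by Mora and Scardia~\cite{MS12} for von K\'arm\'an plates, and by Davoli and Mora~\cite{DM12} for homogeneous rods of thickness $h$ under loads of order $h^a$ with $a>2$. In these regimes the deformations converge to the identity. The bending regime is $a=2$. To our knowledge it has not been treated under physical growth, even for homogeneous materials, unless the energy is regularized by higher gradients, as in the recent work~\cite{NR26} on viscoelastic rods. We treat it here, for general inhomogeneities, and we find that the direct analogue of the theorem in~\cite{DM12} is false.

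\medskip

We now describe the setting. Let $\Omega=(0,L)\times\omega$ be the rescaled rod, let $\nabla_h=(\partial_1,\frac1h\partial_2,\frac1h\partial_3)$ and let $g\in L^2((0,L),\R^3)$. The energy of $y\in W^{1,2}(\Omega,\R^3)$ is
\[
 \E^h(y)=\frac1{h^2}\int_\Omega W^h(x,\nabla_hy)\td x-\int_\Omega g(x_1)\cdot y\td x .
\]
We call $y$ \textit{clamped} if $y(0,x')=(0,hx')$. The hypotheses \ref{M1}--\ref{M4} on $W^h$ are given in Section~\ref{sec:assumptions}. They are frame indifference, non-degeneracy, Ball's growth condition and linearizability at the identity, and they allow~\eqref{eq:physical}. We call $(W^h)$ \textit{$p$-coercive} if $W^h(x,F)\ge c|F|^p-1/c$ for some $c>0$ independent of $h$, $x$ and $F$. For $p=2$ this follows from non-degeneracy.

Along a subsequence the elastic energies $\Gamma$-converge~\cite{MV16}. The resulting rod model is
\begin{gather*}
 \E^0(y,R)=\int_0^L Q^0_1(x_1,\kappa_R)-g\cdot y\td x_1,\qquad (y,R)\in\A,\\
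 \A=\Big\{(y,R):\ R\in W^{1,2}((0,L),\SO(3)),\ R(0)=\Id,\ y(s)=\int_0^sRe_1\Big\}.
\end{gather*}
Here $\kappa_R$ is the axial vector of $R^TR'$, and the quadratic form $Q_1^0(x_1,\cdot)$ is recalled in Section~\ref{sec:gamma}.

\begin{definition}
Let $y$ be clamped and of finite energy. A map $\psi\in W^{1,2}(\Omega,\R^3)$ vanishing on $\{0\}\times\omega$ is a \textit{slab variation} of $y$ if there are $0=s_0<\dots<s_n=L$ and Lipschitz maps $\phi_j:\R^3\to\R^3$ such that
\[
 \psi=\phi_j\circ y\quad\text{on }(s_{j-1},s_j)\times\omega,\qquad j=1,\dots,n.
\]
It is an \textit{outer variation} if one can take $n=1$. We call $y$ \textit{stationary} if
\begin{equation}\label{eq:EL}
 D\E^h(y)[\psi]:=\frac1{h^2}\int_\Omega DW^h(x,\nabla_hy):\nabla_h\psi\td x-\int_\Omega g\cdot\psi\td x=0
\end{equation}
for all slab variations $\psi$, and \textit{Ball-stationary} if~\eqref{eq:EL} holds for all outer variations.
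\end{definition}

By Lemma~\ref{lem:variations} below, the integrals in~\eqref{eq:EL} exist, and Ball-stationarity is exactly the notion used in~\cite{DM12}. The same lemma shows that local minimizers in $W^{1,p}$, among clamped maps, are stationary. By density so are weak solutions $y\in W^{1,q}$, $2\le q\le\infty$, of the usual Euler--Lagrange equation whose stress lies in $L^{q'}$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $(W^h)$ satisfy \ref{M1}--\ref{M4}, let $g\in L^2((0,L),\R^3)$, and let $(y^h)$ be clamped deformations with
\begin{equation}\label{eq:bound}
 \limsup_{h\searrow0}\frac1{h^2}\int_\Omega W^h(x,\nabla_hy^h)\td x<\infty .
\end{equation}
Then, along a subsequence, the limit energy $\E^0$ exists and there is $(\bar y,R)\in\A$ such that
\begin{equation}\label{eq:conv}
 y^h\to\bar y\ \text{ in }W^{1,2}(\Omega,\R^3),\qquad \nabla_hy^h\to R\ \text{ in }L^2(\Omega,\R^{3\times3}).
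\end{equation}
Every such limit is a stationary point of $\E^0$, provided one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item each $y^h$ is stationary, and $(W^h)$ is $p$-coercive for some $p>2$;
\item each $y^h$ is Ball-stationary, $(W^h)$ is $p$-coercive for some $p>3$, and $\bar y$ is injective on $[0,L]$.
\end{enumerate}
\end{thm}

In case (a) no injectivity is required of $y^h$ or of $\bar y$. The next theorem shows that the restrictions in (a) and (b) are needed. For $p\ge2$ and $\det F>0$ let
\begin{equation}\label{eq:Wp}
 W_p(F)=|F|^p+|\cof F|^2+(\det F)^2-(3^{p/2-1}p+6)\log\det F-3^{p/2}-4,
\end{equation}
and let $W_p(F)=\infty$ otherwise. This density is isotropic, polyconvex and $p$-coercive, and it satisfies~\eqref{eq:physical} and \ref{M1}--\ref{M4}. For $p=2$ it is a Ciarlet--Geymonat material.

\begin{thm}\label{thm:sharp}
Let $L=1$, $\omega=(-\frac12,\frac12)^2$, $g=0$ and $W^h=W_p$. In each of the following cases there is a sequence of clamped deformations satisfying~\eqref{eq:bound} and~\eqref{eq:conv} whose limit is not a stationary point of $\E^0$:
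\begin{enumerate}[label=\textup{(\roman*)}]
\item $p=2$, and each $y^h$ is stationary;
\item $p=3$, each $y^h$ is Ball-stationary, and $\bar y$ is injective on $[0,1]$;
\item $p>3$ is arbitrary, and each $y^h$ is Ball-stationary.
\end{enumerate}
\end{thm}

\begin{remark}
In case (a) of Theorem~\ref{thm:main}, $p$-coercivity is used only to show that most cross-sections stay thin:
\begin{equation}\label{eq:thin}
 s\mapsto\|y^h(s,\cdot)-\bar y(s)\|_{L^\infty(\omega)}\quad\text{tends to $0$ in measure on }(0,L).
\end{equation}
In case (b) it is used only to show that $y^h\to\bar y$ uniformly. Under linear stress growth neither property is needed, and our argument also gives the theorem of~\cite{P20}; see the remark after Proposition~\ref{prop:work}.
\end{remark}

\begin{remark}
Case (b) applies to local minimizers under the non-interpenetration condition of~\cite{CN87}, because small outer variations preserve that condition. The deformations in Theorem~\ref{thm:sharp} are minimizers under constraints which the admitted variations do not detect. We do not know whether unconstrained local minimizers can have a non-stationary limit when $p=2$.
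\end{remark}

The proof of Theorem~\ref{thm:main} has two parts. First we prove a principle of virtual work which is uniform over all Lipschitz test fields, however fast they oscillate. To turn such a field into an admissible variation we compose it with an approximate inverse of $y^h$. The use of approximate inverses goes back to~\cite{DM12}, where they are explicit and recover $x$ only asymptotically. This is not enough for oscillating test fields. Ours come from Kirszbraun's theorem and are exact outside a set of measure $O(h^2)$. The stress on the exceptional set is not negligible in the bending regime, and we control it by working on short slabs. In the second part we identify the limit by a convexity argument, using the truncation technique for thin domains from~\cite{MMS07,MM08}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:examples}.

\section{Preliminaries}

\subsection{Notation}
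We write $x=(x_1,x')$, $\pro(x)=(0,x')$ and $\pi_h(x)=(x_1,hx')$. Thus $\Omega_h=\pi_h(\Omega)$ is the physical rod, and $\nabla_h(v\circ\pi_h)=(\nabla v)\circ\pi_h$. For $a\in\R^3$ we set $\iota(a)=a\otimes e_1$, and $[a]$ is the skew-symmetric matrix with $[a]b=a\times b$. A prime on a function denotes its derivative in $x_1$. For $\kappa\in L^2((0,L),\R^3)$ and $v\in W^{1,2}(\Omega,\R^3)$ we abbreviate
\[
 H(\kappa,v)=\iota(\kappa\times\pro)+\nabla_hv .
\]
The parameter $h$ runs through a sequence tending to zero, and subsequences are not relabeled. Constants $C$ do not depend on $h$.

\subsection{The nonlinear theory for rods with physical growth}\label{sec:assumptions}
The cross-section $\omega\subset\R^2$ is a bounded, connected Lipschitz domain of area $1$ with $\int_\omega x_2=\int_\omega x_3=\int_\omega x_2x_3=0$. Let $\mathcal U$ be either $\{F:\det F>0\}$ or $\R^{3\times3}$. Fix $\alpha,\beta,k,\delta>0$ and a nondecreasing function $r:[0,\delta]\to[0,\infty)$ with $r(0+)=0$. We assume that $W^h:\Omega\times\R^{3\times3}\to[0,\infty]$ is Borel and that, for almost every $x$, the function $W=W^h(x,\cdot)$ satisfies:
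\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} $W(RF)=W(F)$ for all $F$ and all $R\in\SO(3)$.
\item\label{M2} $W(\Id)=0$ and $W(F)\ge\alpha\dist^2(F,\SO(3))$ for all $F$.
\item\label{M3} $W=\infty$ outside $\mathcal U$, $W\in C^1(\mathcal U)$, and $|DW(F)F^T|\le k(1+W(F))$ on $\mathcal U$.
\item\label{M4} There is a self-adjoint operator $\lina(x)$ on $\R^{3\times3}$ of norm at most $\beta$ such that
\[
 |DW(\Id+G)-\lina(x)G|\le r(|G|)|G|\qquad\text{for }|G|\le\delta .
\]
\end{enumerate}
For a homogeneous material \ref{M4} holds if $W$ is $C^2$ near $\Id$. In~\cite{P20} the expansion is postulated for $W^h$, and it enters the proof in the form \ref{M4}.

Set $Q^h(x,G)=\frac12\lina(x)G:G$. Integration of \ref{M4} gives $|W^h(x,\Id+G)-Q^h(x,G)|\le r(|G|)|G|^2$ for $|G|\le\delta$. Hence $(W^h)$ is an admissible composite in the sense of~\cite{MV16}, and
\[
 \alpha|\sym G|^2\le Q^h(x,G)=Q^h(x,\sym G)\le\beta|\sym G|^2 .
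\]
Differentiation of \ref{M1} gives
\begin{equation}\label{eq:skew}
 DW^h(x,F):[a]F=0\qquad\text{for all }a\in\R^3,\ F\in\mathcal U .
\end{equation}
The next lemma is a variant of~\cite[Theorem~2.4]{B02}.

\begin{lemma}\label{lem:variations}
Let $y$ be clamped and of finite energy.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every Lipschitz map $\phi:\R^3\to\R^3$ we have, almost everywhere,
\begin{equation}\label{eq:Ballbound}
 |DW^h(x,\nabla_hy):\nabla_h(\phi\circ y)|\le C\Lip(\phi)\,\big(1+W^h(x,\nabla_hy)\big).
\end{equation}
\item If~\eqref{eq:EL} holds for $\psi=\phi\circ y$ whenever $\phi\in C^1_b(\R^3,\R^3)$ vanishes on $\{0\}\times h\omega$, then $y$ is Ball-stationary.
\item For every slab variation $\psi$ the function $t\mapsto\E^h(y+t\psi)$ is finite near $0$, and its derivative at $0$ is $D\E^h(y)[\psi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=\nabla_hy$ and $\tau=DW^h(x,F)F^T$. By \ref{M3} we have $\tau\in L^1$. By truncation and mollification there are $\phi_n\in C^1_b$ with $\phi_n\to\phi$ locally uniformly and $|\nabla\phi_n|\le C\Lip(\phi)$. Then $\phi_n\circ y\to\phi\circ y$ in $L^2$, and a subsequence of $(\nabla\phi_n)\circ y$ has a weak$^*$ limit $M$ in $L^\infty$. Therefore
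\[
 \nabla_h(\phi\circ y)=MF,\qquad DW^h(x,F):\nabla_h(\phi\circ y)=\tau:M,\qquad |M|\le C\Lip(\phi).
\]
This proves (i). If $\phi$ vanishes on $\{0\}\times h\omega$, then $(|\phi|-\frac1n)_+\phi/|\phi|$ vanishes near this set, so we may choose the $\phi_n$ to vanish on it. Passing to the limit in~\eqref{eq:EL} gives (ii).

For (iii) we have $\nabla_h\psi=MF$ with $M\in L^\infty$, by applying the above on each slab. For small $|t|$ the matrix $F_t=(\Id+tM)F$ lies in $\mathcal U$, and
\[
 |\partial_tW^h(x,F_t)|=|DW^h(x,F_t)F_t^T:M(\Id+tM)^{-1}|\le C\|M\|_{L^\infty}\big(1+W^h(x,F_t)\big).
\]
By Gronwall's inequality the right-hand side is bounded by a multiple of $1+W^h(x,F)$. Hence we may differentiate under the integral.
\end{proof}

We use the following consequence of geometric rigidity, see~\cite[Proposition~4.1]{MM08}.

\begin{prop}\label{prop:rigidity}
Let $(y^h)$ be clamped with $\|\dist(\nabla_hy^h,\SO(3))\|_{L^2}\le Ch$. Then there are smooth maps $R^h:[0,L]\to\SO(3)$ with
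\[
 \|\nabla_hy^h-R^h\|_{L^2}\le Ch,\qquad \|(R^h)'\|_{L^2}+h\|(R^h)''\|_{L^2}\le C,\qquad |R^h(0)-\Id|\le C\sqrt h .
\]
\end{prop}

H\"older's inequality and interpolation then give
\begin{equation}\label{eq:Rh}
 |R^h(s)-R^h(t)|\le C|s-t|^{1/2},\qquad \|(R^h)'\|_{L^\infty}\le Ch^{-1/2}.
\end{equation}

\subsection{The $\Gamma$-limit}\label{sec:gamma}
For $m\in L^2(\Omega,\R^3)$ let
\[
 \mathcal K^-(m)=\inf\ \liminf_{h\searrow0}\int_\Omega Q^h\big(x,\iota(m)+\nabla_h\psi^h\big)\td x .
\]
The infimum runs over all $(\psi^h)\subset W^{1,2}(\Omega,\R^3)$ with
\begin{equation}\label{eq:null}
 (\psi_1^h,h\psi^h_2,h\psi^h_3)\to0\quad\text{and}\quad\int_\omega x_3\psi_2^h-x_2\psi_3^h\td x'\to0\qquad\text{in }L^2 .
\end{equation}
Define $\mathcal K^+$ in the same way with $\limsup$. The following facts depend only on the forms $Q^h$. They are due to~\cite{MV16,BPV17}, and we quote them from~\cite[Section~2.3, Lemma~2.2 and Proposition~2.3]{P20}.

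\begin{prop}\label{prop:MV}
Along a subsequence we have $\mathcal K^-=\mathcal K^+=:\mathcal K$, and the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are quadratic forms $Q^0(x_1,\cdot)$ on $\R^3\times\R$, measurable in $x_1$, uniformly bounded and uniformly positive definite, with $\mathcal K(\kappa\times\pro+be_1)=\int_0^LQ^0(x_1,\kappa,b)\td x_1$ for all $(\kappa,b)\in L^2((0,L),\R^3\times\R)$.
\item For each $m$ the value $\mathcal K(m)$ is attained, as a limit, by a sequence with $\sym\nabla_h\psi^h=\sym H((\varphi^h)',\vartheta^h)$, where $\varphi^h\weakly0$ in $W^{1,2}((0,L),\R^3)$ and $(\nabla_h\vartheta^h)$ is bounded in $L^2$.
\end{enumerate}
\end{prop}

We fix such a subsequence. Since $\mathcal K^-=\mathcal K^+$, further subsequences have the same $\mathcal K$. The limit density and the limit elastic energy are
\[
 Q_1^0(x_1,\kappa)=\min_{b\in\R}Q^0(x_1,\kappa,b),\qquad \Q(\kappa)=\int_0^LQ_1^0(x_1,\kappa(x_1))\td x_1 .
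\]
We need only two properties of $\Q$.

\begin{lemma}\label{lem:gamma}
Let $\kappa\in L^2((0,L),\R^3)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\kappa^h\weakly\kappa$ in $L^2$ and $(\nabla_hv^h)$ is bounded in $L^2$, then $\liminf\int_\Omega Q^h(x,H(\kappa^h,v^h))\td x\ge\Q(\kappa)$.
\item There are such sequences with $\int_\Omega Q^h(x,H(\kappa^h,v^h))\td x\to\Q(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We subtract constants from $v^h$ and pass to a subsequence which realizes the lower limit and satisfies $v^h\weakly v$ in $W^{1,2}$. The limit $v$ depends only on $x_1$. The functions $\varphi^h=\int_0^{x_1}(\kappa^h-\kappa)$ tend to zero uniformly. Hence
\[
 \psi^h=\varphi^h\times\pro+\frac1h\int_0^{x_1}\varphi^h\times e_1\td s+v^h-v_1e_1
\]
satisfies~\eqref{eq:null}. Moreover $\iota(\kappa\times\pro+v_1'e_1)+\nabla_h\psi^h=H(\kappa^h,v^h)+\frac1h[\varphi^h]$, and the last term is skew-symmetric. So the lower limit is at least $\mathcal K(\kappa\times\pro+v_1'e_1)\ge\Q(\kappa)$.

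(ii) Let $b(x_1)$ minimize $Q^0(x_1,\kappa(x_1),\cdot)$; then $b\in L^2$. Apply Proposition~\ref{prop:MV}(ii) to $m=\kappa\times\pro+be_1$, and set $\kappa^h=\kappa+(\varphi^h)'$ and $v^h=\vartheta^h+e_1\int_0^{x_1}b$.
\end{proof}

\subsection{The limit Euler--Lagrange equation}
An element of $\A$ is a \textit{stationary point} of $\E^0$ if the derivative of $\E^0$ vanishes there along every $C^1$-curve in $\A\subset W^{2,2}\times W^{1,2}$. We express this as a balance of moments.

\begin{lemma}\label{lem:limitEL}
A pair $(y,R)\in\A$ is a stationary point of $\E^0$ if and only if, for almost every $s$,
\begin{equation}\label{eq:moment}
 \partial_\kappa Q^0_1(s,\kappa_R(s))=\mom(s),\qquad\text{where}\quad \mom(s):=R(s)^T\int_s^L(y(t)-y(s))\times g(t)\td t .
\end{equation}
\end{lemma}

\begin{proof}
The tangent vectors to $\A$ are given by $\dot R=[\theta]R$ with $\theta\in W^{1,2}((0,L),\R^3)$ and $\theta(0)=0$. For these,
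\[
 \dot\kappa_R=R^T\theta',\qquad \dot y(t)=\int_0^t\theta\times y'\td s=\int_0^t\theta'(s)\times(y(t)-y(s))\td s .
\]
By Fubini's theorem the first variation is $\int_0^L(\partial_\kappa Q_1^0(s,\kappa_R)-\mom)\cdot R^T\theta'\td s$, and $\theta'\in L^2$ is arbitrary.
\end{proof}

\section{Proof of the main theorem}
Throughout this section $W^h$, $g$ and $y^h$ are as in Theorem~\ref{thm:main}, (a) or (b) holds, and $h$ is small.

\step{Compactness}
By \ref{M2} and~\eqref{eq:bound}, Proposition~\ref{prop:rigidity} applies. Along a subsequence $R^h\to R$ weakly in $W^{1,2}$ and uniformly, and $R(0)=\Id$. With $\bar y(s)=\int_0^sRe_1$ we obtain $(\bar y,R)\in\A$ and~\eqref{eq:conv}. Let $\mom$ be the moment in~\eqref{eq:moment} for this pair. The mean lines $\gamma^h=\int_\omega y^h\td x'$ converge to $\bar y$ uniformly, and $\kappa^h:=\kappa_{R^h}\weakly\kappa_R$ in $L^2$.

In case (a) the sequence $(\nabla_hy^h)$ is bounded in $L^p$ with $p>2$. Morrey's inequality on $\omega$ gives
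\[
 \int_0^L\|y^h(s,\cdot)-\gamma^h(s)\|^p_{L^\infty(\omega)}\td s\le C\int_\Omega|\partial_2y^h|^p+|\partial_3y^h|^p\td x\le Ch^p,
\]
and~\eqref{eq:thin} follows. In case (b) the sequence $(y^h)$ is bounded in $W^{1,p}(\Omega)$ with $p>3$, so $y^h\to\bar y$ uniformly. In particular~\eqref{eq:thin} holds again.

As in~\cite{MM08} we define $G^h$ and $u^h$ by
\begin{equation}\label{eq:ansatz}
 \nabla_hy^h=R^h(\Id+hG^h),\qquad y^h=\int_0^{x_1}R^he_1\td s+hR^h\pro+hu^h .
\end{equation}
Then $G^h=\iota(\kappa^h\times\pro)+(R^h)^T\nabla_hu^h$, and both $G^h$ and $\nabla_hu^h$ are bounded in $L^2$. Put $\bar u^h=\int_\omega u^h\td x'$ and $z^h=u^h-\bar u^h$. By Poincar\'e's inequality on $\omega$,
\begin{equation}\label{eq:z}
 y^h=\gamma^h+hR^h\pro+hz^h,\qquad \|z^h\|_{L^2}\le Ch .
\end{equation}
The function $w^h=(R^h)^Tz^h+\int_0^{x_1}(R^h)^T(\bar u^h)'$ satisfies $\nabla_hw^h=(R^h)^T\nabla_hu^h+\iota\big(((R^h)')^Tz^h\big)$. Thus~\eqref{eq:Rh} and~\eqref{eq:z} yield
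\begin{equation}\label{eq:G}
 \|G^h-H(\kappa^h,w^h)\|_{L^2}\le C\sqrt h,\qquad \|\nabla_hw^h\|_{L^2}\le C .
\end{equation}

\step{The good set and the stress}
Let $f^h$ be the function that Lemma~\ref{lem:pointwise} associates with $u^h$, and set
\[
 \good=\big\{x\in\Omega:\ hf^h(x)\le\tfrac18,\ \ h|G^h(x)|\le\delta,\ \ |z^h(x)|\le1\big\}.
\]
Chebyshev's inequality and~\eqref{eq:bound} give
\begin{equation}\label{eq:bad}
 |\Omega\setminus\good|\le Ch^2,\qquad \int_{\Omega\setminus\good}1+W^h(x,\nabla_hy^h)\td x\le Ch^2 .
\end{equation}
Define $E^h=h^{-1}DW^h(x,\Id+hG^h)$ on $\good$ and $E^h=0$ elsewhere. By \ref{M1} we have $DW^h(x,\nabla_hy^h)=hR^hE^h$ on $\good$. We apply \ref{M4} separately where $|G^h|\le h^{-1/2}$ and where $|G^h|>h^{-1/2}$, and we use~\eqref{eq:bad} outside $\good$. This gives
\begin{equation}\label{eq:E}
 \|E^h\|_{L^2}\le C,\qquad \|E^h-\lina G^h\|_{L^1}\le C\big(r(\sqrt h)+\sqrt h\big)\to0 .
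\end{equation}

\step{An approximate inverse}
Fix a closed disc $\omega_0\supset\omega$ centered at the origin. The cylinder $Z_h=[0,L]\times h\omega_0$ is convex and contains $\Omega_h$.

\begin{lemma}\label{lem:inverse}
There is $\ell_0>0$ with the following property. For every open interval $I\subset(0,L)$ of length at most $\ell_0$ and all small $h$ there is a $2$-Lipschitz map $P^h:\R^3\to Z_h$ such that
\[
 P^h\circ y^h=\pi_h\ \text{ on }\good\cap(I\times\omega),\qquad \sup_{s\in\bar I}|P^h(\bar y(s))-se_1|\to0 .
\]
\end{lemma}

\begin{proof}
Let $x,\tilde x\in\good\cap(I\times\omega)$. By~\eqref{eq:ansatz},
\begin{align*}
 &y^h(x)-y^h(\tilde x)-R^h(\tilde x_1)(\pi_hx-\pi_h\tilde x)\\
 &\quad=\int_{\tilde x_1}^{x_1}\big(R^h(s)-R^h(\tilde x_1)\big)e_1\td s+h\big(R^h(x_1)-R^h(\tilde x_1)\big)\pro(x)+h\big(u^h(x)-u^h(\tilde x)\big).
\end{align*}
By~\eqref{eq:Rh} and the definition of $\good$, the right-hand side has norm at most $(C\sqrt{\ell_0}+C\sqrt h+\frac14)|\pi_hx-\pi_h\tilde x|$. If $\ell_0$ and $h$ are small, it follows that $|\pi_hx-\pi_h\tilde x|\le2|y^h(x)-y^h(\tilde x)|$. Hence $y^h(x)\mapsto\pi_hx$ is well defined and $2$-Lipschitz on the image of $\good\cap(I\times\omega)$. We extend it to $\R^3$ by Kirszbraun's theorem and compose it with the nearest point projection onto $Z_h$.

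Given $s\in\bar I$, by~\eqref{eq:bad} there is $x\in\good\cap(I\times\omega)$ with $|x_1-s|\le h$. By~\eqref{eq:z} it satisfies $|y^h(x)-\bar y(s)|\le Ch+\|\gamma^h-\bar y\|_{L^\infty}$. Since $|\pi_hx-se_1|\le Ch$, the second claim follows.
\end{proof}

\step{The principle of virtual work}
Stationarity is used only in the next proposition.

\begin{prop}\label{prop:work}
There are numbers $\eps_h\to0$ such that, for all $\kappa\in L^\infty((0,L),\R^3)$ and all Lipschitz maps $v:\R^3\to\R^3$,
\[
 \Big|\int_\Omega\lina G^h:H(\kappa,v\circ\pi_h)\td x-\int_0^L\mom\cdot\kappa\td x_1\Big|\le\eps_h\big(\|\kappa\|_{L^\infty}+\Lip(v)\big).
\]
\end{prop}

\begin{proof}
We may assume $\|\kappa\|_{L^\infty}+\Lip(v)\le1$. Write $H=H(\kappa,v\circ\pi_h)$, so that $|H|\le C$. Divide $(0,L)$ into intervals of equal length $\ell\le\min\{\ell_0,\frac1{10}\}$, and put $\eta=\ell^2$. In this proof $C$ is also independent of $\ell$, $\kappa$ and $v$. By $o(1)$ we denote quantities which tend to zero as $h\searrow0$ for fixed $\ell$, uniformly in $\kappa$ and $v$.

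Let $I=(t,t+\ell)$ be one of the intervals. Choose a Lipschitz function $\zeta$ with $0\le\zeta\le1$ and $|\zeta'|\le1/\eta$ which vanishes outside $[t+2\eta,t+\ell-2\eta]$ and equals $1$ on $[t+3\eta,t+\ell-3\eta]$.

\smallskip
\textit{Step 1: A formal test function.} With $v_0(s)=v(se_1)$ we define, for $\xi\in Z_h$ and $q\in\R^3$,
\begin{gather*}
 \theta(s)=\int_0^s\zeta R^h\kappa,\qquad V(\xi)=(\zeta R^h)(\xi_1)\big(v(\xi)-v_0(\xi_1)\big)+\int_0^{\xi_1}\zeta R^hv_0',\\
 \Psi(\xi,q)=\int_0^{\xi_1}\theta'(s)\times(q-\gamma^h(s))\td s+hV(\xi).
\end{gather*}
Since $|v(\xi)-v_0(\xi_1)|\le Ch$ on $Z_h$, the estimate~\eqref{eq:Rh} gives
\begin{equation}\label{eq:V}
 |\nabla V-\zeta R^h\nabla v|\le C(h/\eta+\sqrt h)=o(1)\qquad\text{on }Z_h .
\end{equation}
There is an affine map $\mathfrak r(q)=\theta(L)\times q+\mathrm{const}$ such that
\begin{equation}\label{eq:ends}
 \Psi(\xi,q)=0\ \text{ if }\xi_1\le t+2\eta,\qquad \Psi(\xi,q)=\mathfrak r(q)\ \text{ if }\xi_1\ge t+\ell-2\eta .
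\end{equation}
Let $\psi_0(x)=\Psi(\pi_hx,y^h(x))$. Then $\psi_0\in W^{1,2}$, and by~\eqref{eq:z} and~\eqref{eq:V}
\begin{equation}\label{eq:gradpsi}
\begin{aligned}
 \nabla_h\psi_0&=[\theta]\nabla_hy^h+\iota\big(\theta'\times(y^h-\gamma^h)\big)+h(\nabla V)\circ\pi_h\\
 &=[\theta]\nabla_hy^h+hR^h(\zeta H+o^h).
\end{aligned}
\end{equation}
Here $|o^h|\le|z^h|+o(1)$, and $o^h$ vanishes outside $\supp\zeta\times\omega$. As in the proof of Lemma~\ref{lem:limitEL},
\begin{equation}\label{eq:load}
 \int_\Omega g\cdot\psi_0\td x=\int_0^L\theta'(s)\cdot\int_s^L\big(\gamma^h(x_1)-\gamma^h(s)\big)\times g(x_1)\td x_1\td s+o(1)=\int_0^L\zeta\,\mom\cdot\kappa+o(1).
\end{equation}

\smallskip
\textit{Step 2: An admissible test function.} Let $B$ be the closed ball with center $\bar y(t)$ and radius $2\ell$, and let $\Pi$ be the nearest point projection onto $B$. We have $|\theta|\le\ell$ and $|\theta'|\le1$, and $\theta'$ vanishes outside $I$. Also $|q-\gamma^h(s)|\le4\ell$ for $q\in B$ and $s\in I$. Hence, for small $h$, the map $\Psi$ is $C\ell$-Lipschitz on the convex set $Z_h\times B$. With $P^h$ from Lemma~\ref{lem:inverse} we set
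\[
 \phi(q)=\Psi(P^h(q),\Pi(q)),\qquad q\in\R^3.
\]
Then $|\phi|\le C$ and
\begin{equation}\label{eq:Lipphi}
 \Lip(\phi)\le C\ell .
\end{equation}
By~\eqref{eq:z}, $y^h$ maps $\good\cap(I\times\omega)$ into $B$. Thus $\phi\circ y^h=\psi_0$ on this set.

If $s\in\bar I$ and $|q-\bar y(s)|\le\eta/4$, then $q\in B$, and Lemma~\ref{lem:inverse} gives $|P^h(q)-se_1|\le\eta$ for small $h$. For such $s$ and $q$ we deduce from~\eqref{eq:ends} that
\begin{equation}\label{eq:match}
 \phi(q)=0\ \text{ if }s\le t+\eta,\qquad \phi(q)=\mathfrak r(q)\ \text{ if }s\ge t+\ell-\eta .
\end{equation}
By~\eqref{eq:thin} there are $a\in(t,t+\eta)$ and $b\in(t+\ell-\eta,t+\ell)$, depending on $h$, such that the traces of $y^h$ on $\{a\}\times\omega$ and $\{b\}\times\omega$ stay within $\eta/4$ of $\bar y(a)$ and $\bar y(b)$, respectively. Define
\[
 \psi=\begin{cases}0&\text{if }x_1<a,\\ \phi\circ y^h&\text{if }a<x_1<b,\\ \mathfrak r\circ y^h&\text{if }x_1>b.\end{cases}
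\]
By~\eqref{eq:match} the traces agree at $a$ and at $b$. Thus $\psi$ is a slab variation of $y^h$. It coincides with $\psi_0$ outside the set $\mathcal N=((a,b)\times\omega)\setminus\good$.

In case (b) we claim that $\psi$ is an outer variation. Here $|y^h-\bar y|\le\eta/4$ on all of $\Omega$. By~\eqref{eq:match}, $\psi$ is therefore a Lipschitz function of $y^h$ on each of the three overlapping slabs $\{x_1\le t+\eta\}$, $\{t\le x_1\le t+\ell\}$ and $\{x_1\ge t+\ell-\eta\}$. Two points with $|x_1-\tilde x_1|\le\eta$ lie in a common one of these slabs. For all other pairs, uniform convergence and the injectivity of $\bar y$ give
\[
 |y^h(x)-y^h(\tilde x)|\ge\tfrac12\min_{|s-\tilde s|\ge\eta}|\bar y(s)-\bar y(\tilde s)|>0
\]
for small $h$. As $\psi$ is bounded, we obtain $|\psi(x)-\psi(\tilde x)|\le C_\eta|y^h(x)-y^h(\tilde x)|$ for all $x,\tilde x\in\Omega$. The claim follows by Lipschitz extension. The size of $C_\eta$ plays no role below.

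\smallskip
\textit{Step 3: Testing.} In both cases we have $D\E^h(y^h)[\psi]=0$. Since $|\psi-\psi_0|\le C(1+|y^h|)$ on $\mathcal N$ and $|\mathcal N|\le Ch^2$, the formula~\eqref{eq:load} also holds with $\psi$ in place of $\psi_0$. Almost everywhere outside $\mathcal N$ we have $\nabla_h\psi=\nabla_h\psi_0$. The first term in~\eqref{eq:gradpsi} does no work, by~\eqref{eq:skew}. The second one vanishes outside $\supp\zeta\times\omega$, and $(\supp\zeta\times\omega)\setminus\mathcal N\subset\good$. With~\eqref{eq:E} we get
\[
 \frac1{h^2}\int_{\Omega\setminus\mathcal N}DW^h(x,\nabla_hy^h):\nabla_h\psi=\int_\Omega E^h:(\zeta H+o^h)=\int_\Omega\zeta\,\lina G^h:H+o(1).
\]
On $\mathcal N$ we use~\eqref{eq:Ballbound} and~\eqref{eq:Lipphi}. Altogether
\[
 \Big|\int_\Omega\zeta\,\lina G^h:H-\int_0^L\zeta\,\mom\cdot\kappa\Big|\le\frac{C\ell}{h^2}\int_{(I\times\omega)\setminus\good}1+W^h(x,\nabla_hy^h)\td x+o(1).
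\]
We sum over the $L/\ell$ intervals. By~\eqref{eq:bad} the right-hand sides add up to at most $C\ell+o(1)$. The sum of the functions $\zeta$ equals $1$ outside a set of length $6L\ell$. Since $G^h$ is bounded in $L^2$, replacing this sum by $1$ causes an error of at most $C\sqrt\ell$. Thus the best constant $\eps_h$ in the proposition satisfies $\limsup\eps_h\le C\sqrt\ell$, and $\ell$ can be taken arbitrarily small.
\end{proof}

\begin{remark}
Suppose, as in~\cite{P20}, that $|DW^h(x,F)|\le C(1+|F|)$ on $\R^{3\times3}$ and that~\eqref{eq:EL} holds for all $\psi\in W^{1,2}$ vanishing on $\{0\}\times\omega$. Then we may skip Step~2 and test with $\psi_0$. By~\eqref{eq:skew} and~\eqref{eq:gradpsi} the set $\Omega\setminus\good$ contributes at most
\[
 Ch^{-1}\|DW^h(x,\nabla_hy^h)\|_{L^2(\Omega\setminus\good)}\,\|1+|z^h|\|_{L^2(\Omega\setminus\good)}\le Ch .
\]
So in this case the proposition, and with it the conclusion of Theorem~\ref{thm:main}, holds without (a) or (b).
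\end{remark}

\step{Identification of the limit}
Let $\lambda\in L^2((0,L),\R^3)$. We will show that
\begin{equation}\label{eq:subgradient}
 \Q(\lambda)\ge\Q(\kappa_R)+\int_0^L\mom\cdot(\lambda-\kappa_R)\td x_1 .
\end{equation}
Let $(\lambda^h,v^h)$ be the sequence given by Lemma~\ref{lem:gamma}(ii) for $\lambda$. We truncate it together with $(\kappa^h,w^h)$. Let $F^h$ be the sum of $|G^h|+|\kappa^h|+|\lambda^h|$ and the two functions that Lemma~\ref{lem:pointwise} associates with $w^h$ and $v^h$. Then $(F^h)$ is bounded in $L^2(\Omega)$. Choose $T_h\to\infty$ with $T_h^2(\eps_h+\sqrt h)\to0$. Since
\[
 \int_{T_h}^{T_h^2}\Big(\Lambda\int_{\{F^h>\Lambda\}}F^h\td x\Big)\frac{\mathrm d\Lambda}\Lambda\le\int_\Omega(F^h)^2\td x\le C,
\]
there is $\Lambda_h\in[T_h,T_h^2]$ such that the set $O^h=\{F^h>\Lambda_h\}$ satisfies
\begin{equation}\label{eq:level}
 \Lambda_h^2|O^h|\le\Lambda_h\int_{O^h}F^h\td x\le\frac C{\log T_h}\to0 .
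\end{equation}
By Kirszbraun's theorem there are $2\Lambda_h$-Lipschitz maps $\tilde w^h,\tilde v^h$ on $\R^3$ with $\tilde w^h\circ\pi_h=w^h$ and $\tilde v^h\circ\pi_h=v^h$ on $\Omega\setminus O^h$. Let $\tilde\kappa^h=\kappa^h$ where $|\kappa^h|\le\Lambda_h$ and $\tilde\kappa^h=0$ elsewhere, and define $\tilde\lambda^h$ likewise. Then $\tilde\kappa^h\weakly\kappa_R$ and $\tilde\lambda^h\weakly\lambda$ in $L^2$. The fields
\[
 H_1^h=H(\tilde\kappa^h,\tilde w^h\circ\pi_h),\qquad H^h_2=H(\tilde\lambda^h,\tilde v^h\circ\pi_h)
\]
are bounded by $C\Lambda_h$. Almost everywhere outside $O^h$ they equal $H(\kappa^h,w^h)$ and $H(\lambda^h,v^h)$, respectively. By~\eqref{eq:level} the gradients $\nabla_h(\tilde w^h\circ\pi_h)$ are bounded in $L^2$, and Lemma~\ref{lem:gamma} gives
\begin{equation}\label{eq:energies}
 \liminf_{h\searrow0}\int_\Omega Q^h(x,H_1^h)\ge\Q(\kappa_R),\qquad \limsup_{h\searrow0}\int_\Omega Q^h(x,H_2^h)\le\Q(\lambda).
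\end{equation}
By~\eqref{eq:G} and~\eqref{eq:level},
\[
 \Big|\int_\Omega\lina(H_1^h-G^h):(H_2^h-H_1^h)\Big|\le C\Lambda_h\Big(\sqrt h+\int_{O^h}F^h\Big)\to0 .
\]
We apply Proposition~\ref{prop:work} to the pair $(\tilde\lambda^h-\tilde\kappa^h,\tilde v^h-\tilde w^h)$. As $\Lambda_h\eps_h\to0$, we obtain
\[
 \int_\Omega\lina H_1^h:(H_2^h-H_1^h)\td x\to\int_0^L\mom\cdot(\lambda-\kappa_R)\td x_1 .
\]
By convexity $Q^h(x,H_2^h)\ge Q^h(x,H_1^h)+\lina H_1^h:(H_2^h-H_1^h)$. Integrating and using~\eqref{eq:energies}, we arrive at~\eqref{eq:subgradient}.

Thus $\kappa_R$ minimizes the quadratic functional $\lambda\mapsto\Q(\lambda)-\int_0^L\mom\cdot\lambda$ on $L^2$. Its Euler--Lagrange equation is~\eqref{eq:moment}. By Lemma~\ref{lem:limitEL}, $(\bar y,R)$ is a stationary point of $\E^0$. \qed

\section{Proof of sharpness}\label{sec:examples}
We now prove Theorem~\ref{thm:sharp}. Since $g=0$, Lemma~\ref{lem:limitEL} shows that the only stationary point of $\E^0$ is the straight rod $\bar y(s)=se_1$, $R=\Id$. We will minimize $\E^h$ under the constraint that a very small part $\Sigma$ of the boundary is mapped to a single point. If $\Sigma$ has $p$-capacity of order $h^4$, the constraint acts on the rod like a spring and bends it.

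We work in the physical variable $\xi=\pi_hx$ and keep the names of the deformations. Then $\E^h(y)=h^{-4}\int_{\Omega_h}W_p(\nabla y)\td\xi$.

\step{The material}
Let $e^{t_1},e^{t_2},e^{t_3}$ be the singular values of $F$, where $\det F>0$. Up to a constant,
\[
 W_p(F)=\Big(\sum_ie^{2t_i}\Big)^{p/2}+\sum_{i<j}e^{2t_i+2t_j}+e^{2(t_1+t_2+t_3)}-(3^{p/2-1}p+6)\sum_it_i .
\]
This function of $t$ has a positive definite Hessian and a critical point at $t=0$, where $W_p=0$. Moreover $W_p(F)\ge|F|^p+|\cof F|^2+\frac12(\det F)^2-C$. It follows that
\begin{equation}\label{eq:Wplower}
 W_p(F)\ge c\dist^2(F,\SO(3))+c\dist^p(F,\SO(3)).
\end{equation}
The symmetric matrix $DW_p(F)F^T$ has the eigenvalues $\partial_{t_i}W_p$, which gives \ref{M3}. Conditions \ref{M1} and \ref{M4} are clear.

The density $W_p$ is a convex function of $(F,\cof F,\det F)$ and controls these in $L^p\times L^2\times L^2$. By Ball's existence theory~\cite{B77}, $\E^h$ attains its minimum on every weakly closed set of clamped deformations in $W^{1,p}$ which contains an element of finite energy. By Lemma~\ref{lem:variations}(iii) a minimizer $y$ satisfies~\eqref{eq:EL} for each slab variation $\psi$ such that $y+t\psi$ stays in the set for small $|t|$.

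\step{The cost of collapsing a small set}
Given $N\ge1$, we set
\[
 \rho=h^3e^{-N},\qquad \sigma(t)=\min\{1,N^{-1}\log(1+t/\rho)\}\quad(t\ge0).
\]
The function $\sigma$ is concave, $\sigma(0)=0$ and $\sigma(h^3)=1$. Hence
\begin{equation}\label{eq:sigma}
 \sigma(t)\ge t/h^3\ \text{ on }[0,h^3],\qquad 0\le\sigma'(t)\le\frac1{N(\rho+t)} .
\end{equation}
Let $Y$ be a smooth deformation with $\nabla Y$ uniformly close to $\SO(3)$, let $q_0\in\R^3$, and let $d$ be a $2$-Lipschitz function which is positive in $\Omega_h$. The deformation
\begin{equation}\label{eq:spike}
 \hat y=q_0+\sigma(d)(Y-q_0)
\end{equation}
equals $q_0$ on $\{d=0\}$ and $Y$ on $\{d\ge h^3\}$. With $w=(\nabla Y)^{-1}(Y-q_0)$ we have
\[
 \nabla\hat y=\nabla Y(\sigma\Id+\sigma'w\otimes\nabla d),\qquad \det\nabla\hat y=\sigma^2(\sigma+\sigma'w\cdot\nabla d)\det\nabla Y .
\]
Because $w\otimes\nabla d$ has rank at most one, all minors of $\nabla\hat y$ are bounded by $C(1+|w|\sigma')$. Consequently,
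\begin{equation}\label{eq:spikeenergy}
 W_p(\nabla\hat y)\le C\big(1+|\log\sigma(d)|+|w|^p\sigma'(d)^p\big)\qquad\text{wherever }w\cdot\nabla d\ge0 .
\end{equation}
The matching lower bound is a standard capacity estimate.

\begin{lemma}\label{lem:capacity}
Let $n\in\{2,3\}$, $S=(-h,0)\times(-\frac h2,\frac h2)^{n-1}$ and $0<\rho<h/8$. Let $u\in W^{1,n}(S,\R^3)$ vanish on $\{\xi_1=0,\ |\xi|<\rho\}$, and let $|\nabla u|\le\sqrt3+f$. Then the mean value $u_S$ satisfies
\[
 |u_S|\le Ch+C\big(\log(h/\rho)\big)^{1-1/n}\|f\|_{L^n(S)} .
\]
\end{lemma}

\begin{proof}
For $s\le h/2$ let $u_s$ be the mean of $u$ over $A_s=S\cap\{s/2<|\xi|<s\}$. By Poincar\'e's inequality and scaling,
\[
 |u_\rho|+|u_{h/2}-u_S|\le C\|\nabla u\|_{L^n(S)}\le C(h+\|f\|_{L^n(S)}).
\]
Furthermore $|\partial_su_s|\le Cs^{-n}\int_{A_s}|\nabla u|$, so
\[
 |u_{h/2}-u_\rho|\le C\int_{S\cap\{|\xi|>\rho/2\}}(\sqrt3+f)\,|\xi|^{1-n}\td\xi .
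\]
The claim follows from H\"older's inequality.
\end{proof}

We apply the lemma with $f=\dist(\nabla y,\SO(3))$. By~\eqref{eq:Wplower},
\begin{equation}\label{eq:fp}
 \int_{\Omega_h}f^p\td\xi\le Ch^4\E^h(y).
\end{equation}
Below, $N$ is a constant multiple of a negative power of $h$, so $\log(h/\rho)\le2N$ for small $h$. Constants $C$ do not depend on the parameters $K$, $a$ and $\eps$. We also use the circular bending of radius $a>0$,
\[
 Y_a(\xi)=ae_2+(a-\xi_2)\big(\sin(\xi_1/a)\,e_1-\cos(\xi_1/a)\,e_2\big)+\xi_3e_3 .
\]
It is clamped, and $\limsup_{h\searrow0}\E^h(Y_a)\le Ca^{-2}$.

\step{The case $p=2$}
Let $K\ge1$, $N=(Kh^4)^{-1}$ and $\Sigma=[\frac12,1]\times\{\frac h2\}\times[-\rho,\rho]$. We consider the clamped deformations whose trace on $\Sigma$ is constant. The value of the constant is not prescribed.

To construct a competitor we use~\eqref{eq:spike} with $Y=Y_a$, $q_0=ae_2$ and
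\[
 d(\xi)=\tfrac h2-\xi_2+\dist\big((\xi_1,\xi_3),[\tfrac12,1]\times[-\rho,\rho]\big).
\]
Here $w=(0,\xi_2-a,\xi_3)$. For small $h$ we have $|w|\le2a$ and $w\cdot\nabla d=a-\xi_2+\xi_3\partial_3d\ge0$. The distance $s=|(\frac h2-\xi_2,\xi_3)|$ satisfies $s\le d+\rho$, and $d\ge\frac h2-\xi_2$. So~\eqref{eq:sigma} gives
\[
 \int_{\{d<h^3\}}\sigma'(d)^2\le\frac C{N^2}\int_0^{2h^3}\frac{s\td s}{(\rho+s)^2}\le\frac CN,\qquad \int_{\{d<h^3\}}1+|\log\sigma(d)|\le Ch^6 .
\]
By~\eqref{eq:spikeenergy} we have $\limsup\E^h(\hat y)\le C(a^{-2}+Ka^2)$. We take $a=K^{-1/4}$. Then the constrained problem has a minimizer $y^h$, and $\limsup\E^h(y^h)\le C\sqrt K$. In particular~\eqref{eq:bound} holds, and a subsequence has a limit $(\bar y,R)$.

Let $c^h$ be the value of $y^h$ on $\Sigma$, and let $\psi$ be a slab variation of $y^h$. On the part of $\Sigma$ in the $j$-th slab the trace of $\psi$ equals $\phi_j(c^h)$. This trace belongs to $H^{1/2}(\Sigma)$, and a piecewise constant function which jumps across a line segment does not. So $\psi$ is constant on $\Sigma$, and $y^h+t\psi$ satisfies the constraint. Therefore $y^h$ is stationary.

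Finally we apply Lemma~\ref{lem:capacity} with $n=2$ to $y^h-c^h$ on almost every cross-section with $\frac12<\xi_1<1$. Together with~\eqref{eq:fp} this gives
\[
 \int_{1/2}^1|\gamma^h-c^h|^2\td\xi_1\le Ch^2+CNh^4\E^h(y^h),\qquad\text{hence}\qquad \min_{c\in\R^3}\int_{1/2}^1|\bar y-c|^2\le\frac C{\sqrt K}.
\]
For the straight rod the minimum equals $1/96$. So for large $K$ the limit is not stationary. This proves (i).

\step{The case $p=3$}
We use the $\Gamma$-convergence result for homogeneous rods~\cite{MM03}. It says that $\E^0(\bar y,R)\le\liminf\E^h(y^h)$ whenever~\eqref{eq:conv} holds, and that
\[
 Q_1^0(\kappa)=\min_{\vartheta\in W^{1,2}(\omega,\R^3)}\int_\omega Q\big(\kappa\times\pro\,|\,\partial_2\vartheta\,|\,\partial_3\vartheta\big)\td x',
\]
where $Q$ is the quadratic form of $W_3$ at the identity. Let $(y,R)\in\A$ be smooth, and let $\vartheta\in C^\infty(\overline\Omega,\R^3)$ vanish near $x_1=0$. Then the maps
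\begin{equation}\label{eq:recovery}
 Y^h\circ\pi_h=y+hR\pro+h^2R\vartheta
\end{equation}
are clamped. By Taylor expansion and density, $\vartheta$ can be chosen so that $\lim\E^h(Y^h)$ is as close to $\E^0(y,R)$ as we wish.

We obtain injectivity from an energy threshold, in the spirit of the Li--Yau inequality for curves~\cite{MR23}. Let
\[
 \mu=\min\{\E^0(y,R):\ (y,R)\in\A,\ y(1)=0\}.
\]
By the direct method the minimum is attained at some $(y_*,R_*)$, and $\mu>0$. Suppose that $(y,R)\in\A$ and $y(s)=y(t)$ with $s<t$. After a rigid motion and a dilation, the restriction to $[s,t]$ competes for $\mu$, and its energy is at most $(t-s)\E^0(y,R)$. Thus
\begin{equation}\label{eq:threshold}
 \E^0(y,R)<\mu\quad\Longrightarrow\quad y\text{ is injective on }[0,1].
\end{equation}

Let $K\ge1$, $N=(Kh^4)^{-1/2}$ and $\Sigma=\{1\}\times\{|\xi'|\le\rho\}$. We consider the clamped deformations which vanish on $\Sigma$, and we construct one with energy below $\mu$. For small $\eps>0$ define $(y_\eps,R_\eps)\in\A$ by $R_\eps(s)=R_*((1-\eps)s)$. Then $\E^0(y_\eps,R_\eps)\le(1-\eps)\mu$. Since $y_*(1)=0$ and $R_*$ is continuous,
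\[
 R_\eps(1)^Ty_\eps(1)=-\frac1{1-\eps}R_*(1-\eps)^T\int_{1-\eps}^1R_*e_1\td s=-\eps e_1+o(\eps).
\]
We approximate $(y_\eps,R_\eps)$ by a smooth element of $\A$ and use~\eqref{eq:recovery}. This gives smooth clamped maps $Y^h$ with $\lim\E^h(Y^h)\le(1-\frac\eps2)\mu$, such that $w=(\nabla Y^h)^{-1}Y^h$ satisfies $|w+\eps e_1|\le\eps/2$ on $\{|\xi-e_1|\le2h^3\}$ for small $h$.

We apply~\eqref{eq:spike} with $Y=Y^h$, $q_0=0$ and $d(\xi)=1-\xi_1+(|\xi'|-\rho)_+$. We have $\partial_1d=-1$, $|\nabla d|\le\sqrt2$ and $|\xi-e_1|\le d+\rho$. Hence $w\cdot\nabla d\ge0$ and $|w|\le2\eps$ on $\{d<h^3\}$. By~\eqref{eq:sigma},
\[
 \int_{\{d<h^3\}}\sigma'(d)^3\le\frac C{N^3}\int_0^{2h^3}\frac{s^2\td s}{(\rho+s)^3}\le\frac C{N^2},\qquad \int_{\{d<h^3\}}1+|\log\sigma(d)|\le Ch^9 .
\]
So~\eqref{eq:spikeenergy} yields $\limsup\E^h(\hat y)\le(1-\frac\eps2)\mu+CK\eps^3$. For every $K$ this is smaller than $\mu$ if $\eps$ is small enough.

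Hence the constrained problem has a minimizer $y^h$, and $\limsup\E^h(y^h)<\mu$. A subsequence has a limit with $\E^0(\bar y,R)<\mu$, and $\bar y$ is injective by~\eqref{eq:threshold}. If $\phi\circ y^h$ is an outer variation, then $\phi$ vanishes on $\{0\}\times h\omega$. In particular $\phi(0)=0$, so $y^h+t\,\phi\circ y^h$ vanishes on $\Sigma$. Thus $y^h$ is Ball-stationary.

Finally we apply Lemma~\ref{lem:capacity} with $n=3$ on the cube $(1-h,1)\times h\omega$. The mean of $y^h$ over this cube tends to $\bar y(1)$. By~\eqref{eq:fp},
\[
 |\bar y(1)|^3\le C\limsup_{h\searrow0}N^2h^4\E^h(y^h)\le C\mu/K .
\]
For large $K$ we get $|\bar y(1)|<1$, so the limit is not the straight rod. This proves (ii).

\step{The case $p>3$}
Deformations of finite energy are now continuous, and the constraint $y(e_1)=0$ is weakly closed in $W^{1,p}$. It is satisfied by $Y_a$ with $a=1/(2\pi)$. Hence there are constrained minimizers $y^h$, and they satisfy~\eqref{eq:bound}. They are Ball-stationary for the same reason as in the previous case. After rescaling to $\Omega$ a subsequence converges uniformly, so $\bar y(1)=0$ and the limit is not the straight rod. This proves (iii). \qed

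\appendix
\section{Appendix}
We record the pointwise Sobolev inequality on thin rods. The reflection argument is the one used for Lipschitz truncation in~\cite{MMS07,MM08}.

\begin{lemma}\label{lem:pointwise}
Let $0<h\le1$ and $v\in W^{1,2}(\Omega,\R^3)$. Then there is a measurable $f:\Omega\to[0,\infty]$ with $\|f\|_{L^2}\le C\|\nabla_hv\|_{L^2}$ and
\[
 |v(x)-v(\tilde x)|\le\big(f(x)+f(\tilde x)\big)\,|\pi_hx-\pi_h\tilde x|\qquad\text{for all }x\ne\tilde x\text{ in }\Omega .
\]
The constant $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Let $S=(-a,a)^2\supset\overline\omega$. Let $\mathsf E$ be a linear extension operator from $\omega$ to $S$ which is bounded both in $L^2$ and in $W^{1,2}$. With $\bar v=\int_\omega v\td x'$, we extend $v$ on each cross-section by $\bar v+\mathsf E(v-\bar v)$. By Poincar\'e's inequality on $\omega$, the extension $\tilde v$ satisfies $\|\nabla_h\tilde v\|_{L^2((0,L)\times S)}\le C\|\nabla_hv\|_{L^2(\Omega)}$.

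Put $n=\lceil1/h\rceil$. By successive even reflections we extend $\tilde v\circ\pi_h^{-1}$ to a map $U$ on a box made of $n^2$ copies of $(0,L)\times hS$. The sides of this box have lengths $L$ and $2anh\in[2a,4a]$, and $\|\nabla U\|_{L^2}^2\le Cn^2h^2\|\nabla_hv\|^2_{L^2}$. Let $\mathcal M$ be the Hardy--Littlewood maximal function of $|\nabla U|$, extended by zero outside the box. Then $\|\mathcal M\|_{L^2}\le C\|\nabla U\|_{L^2}$, and outside a null set
\[
 |U(\xi)-U(\tilde\xi)|\le C\big(\mathcal M(\xi)+\mathcal M(\tilde\xi)\big)|\xi-\tilde\xi|,
\]
with constants independent of $h$; see~\cite{H96}. On at least one of the $n^2$ copies we have $\int\mathcal M^2\le Ch^2\|\nabla_hv\|_{L^2}^2$. We transport $C\mathcal M$ from this copy back to $\Omega$, using the reflections and $\pi_h$, and we set $f=\infty$ on the exceptional null set.
\end{proof}

\end{document}
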